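# On Energy Functions of Multidimensional Morse–Smale Diffeomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** D. Pixton proved that every Morse–Smale diffeomorphism of a surface has an energy function, and showed that wild separatrices prevent this in dimension three. We determine which Morse–Smale diffeomorphisms of a closed manifold of dimension $n\ge 6$ have an iterate with an energy function. The only obstruction lies in the Whitehead group of the fundamental group, and every element of this group occurs. In particular, on a simply connected manifold all high iterates of any Morse–Smale diffeomorphism have a common energy function. Passing to an iterate is necessary: for $n=4$ and $n\ge6$ we construct source–sink diffeomorphisms of $S^n$ with no energy function.

## 1. Introduction and statements of results

Throughout, $M$ is a closed connected $n$-manifold. Manifolds, diffeomorphisms and Morse functions are of class $C^\infty$.

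A diffeomorphism $f:M\to M$ is *Morse–Smale* if its non-wandering set $\Omega_f$ consists of finitely many hyperbolic periodic points whose stable and unstable manifolds meet transversally. The number $\lambda_p=\dim W^u_p$ is the *index* of $p\in\Omega_f$. The diffeomorphism is *gradient-like* if $W^s_p\cap W^u_q\ne\emptyset$ and $p\neq q$ imply $\lambda_p<\lambda_q$. An *energy function* for $f$ is a Morse function $\varphi:M\to\mathbb R$ such that

1. the set of critical points of $\varphi$ is $\Omega_f$;
2. $\varphi(f(x))<\varphi(x)$ for every $x\notin\Omega_f$.

Smale [Sm1] constructed energy functions for gradient-like flows, and Meyer [Me] extended the construction to Morse–Smale flows. For diffeomorphisms, Pixton [Pi] proved existence on surfaces and gave a counterexample on $S^3$. This raised the problem of finding conditions under which a Morse–Smale diffeomorphism has an energy function. Grines, Laudenbach and Pochinka [GLP1], [GLP2] obtained criteria in dimension three, in terms of the embedding of the one-dimensional attractors and repellers. We know of no general existence theorem in higher dimensions.

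Our starting point is the work of Grines, Gurevich and Pochinka [GGP] on a different question, embedding in flows. They project one-dimensional separatrices to an orbit space and unknot them there, which is possible for $n\geq4$. Surgery along the unknotted curves then controls the next orbit space. We carry out a version of this procedure for all separatrices of codimension at least three, allowing heteroclinic intersections. For $n\ge6$ this reaches every periodic point, either for $f$ or for $f^{-1}$.

In Section 4 we associate with $f$ an element $\tau(f)$ of the Whitehead group $\mathrm{Wh}(\pi_1M)$. It compares the decomposition of $M$ into stable manifolds with a triangulation of $M$.

**Theorem 1.** *Let $f:M\to M$ be a Morse–Smale diffeomorphism, $n\ge6$. The following conditions are equivalent:*

*i) $\tau(f)=0$;*

*ii) some iterate $f^k$, $k\ge1$, has an energy function;*

*iii) there are a function $\varphi$ and a number $k_0$ such that $\varphi$ is an energy function for every $f^k$ with $k\ge k_0$.*

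*If these conditions hold and $f$ is gradient-like, then $\varphi$ can be chosen with $\varphi(p)=\lambda_p$ for all $p\in\Omega_f$.*

**Theorem 2.** *If $n\ge6$, every element of $\mathrm{Wh}(\pi_1M)$ equals $\tau(f)$ for some Morse–Smale diffeomorphism $f$ of $M$.*

**Corollary 1.** *Let $n\ge6$. Every Morse–Smale diffeomorphism of $M$ has an iterate with an energy function if and only if $\mathrm{Wh}(\pi_1M)=0$.*

A Morse–Smale diffeomorphism is called *source–sink* if its non-wandering set consists of one source and one sink.

**Theorem 3.** *For every $n\ge6$ and every odd $k\geq 1$ there is a source–sink diffeomorphism $f$ of $S^n$ such that $f^k$, and hence $f$, has no energy function. There is also a source–sink diffeomorphism of $S^4$ with no energy function.*

## 2. Comments to Theorem 1

The Whitehead group vanishes for simply connected manifolds and for tori, so on these manifolds condition iii) always holds when $n\ge6$. On the other hand, $\mathrm{Wh}(\mathbb Z_5)\cong\mathbb Z$. Thus $L(5,1)\times S^{n-3}$ carries Morse–Smale diffeomorphisms none of whose iterates has an energy function.

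Theorem 1 is false for $n=3$. The obstruction in Pixton's example is a wild separatrix, and this separatrix is shared by all iterates. It is remarked in [MP2], with reference to the wild examples of [MP1], that diffeomorphisms without an energy function exist in every dimension $n>2$. Theorem 1 shows that on a simply connected manifold of dimension at least six no obstruction survives iteration, however the separatrices are embedded.

Theorem 3 shows that one cannot take $k_0=1$, and that $k_0$ is unbounded even for maps with two periodic points. These examples have no saddles. They are topologically conjugate to the standard north–south map, which has an energy function. So the existence of a smooth energy function for $f$ itself is not a topological invariant. The existence of one for some iterate is a topological invariant when $n\ge6$ (Remark 4.1).

We do not give a criterion for $f$ itself to have an energy function. We also do not treat $n=4,5$ in Theorem 1 or $n=5$ in Theorem 3.

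## 3. The scheme of the proof of Theorem 1

Call an ordered partition $\Omega_f=\Omega_1\sqcup\dots\sqcup\Omega_r$ *admissible* if, for distinct points $p\in\Omega_i$ and $q\in\Omega_j$, the condition $W^s_p\cap W^u_q\neq\emptyset$ implies $i<j$. Put
$$A_i=\bigcup_{j\le i}W^u(\Omega_j),\qquad R_i=\bigcup_{j>i}W^s(\Omega_j),\qquad B_i=M\setminus R_i,\qquad V_i=B_i\setminus A_i .$$
The following facts are standard; see [Sm2], [GZMP], [GMP].

**Statement 3.1.** *The invariant manifolds of a periodic point $p$ are submanifolds diffeomorphic to Euclidean spaces, and they meet only at $p$. The stable manifolds cover $M$, and so do the unstable ones. There is an admissible partition into periodic orbits with non-decreasing indices.*

*For any admissible partition the sets $A_i$ and $R_i$ are compact. If all $\Omega_j$ are $f$-invariant, then $A_i$ attracts the compact subsets of $B_i$ uniformly under $f$, and $R_i$ attracts those of $M\setminus A_i$ under $f^{-1}$. In this case $V_i\to\widehat V_i=V_i/f$ is an infinite cyclic covering of a closed manifold.*

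In particular $W^s(\Omega_i)=B_i\setminus B_{i-1}$ is closed in $B_i$, and $W^u(\Omega_i)$ is closed in $M\setminus A_{i-1}$. The union of separatrices
$$L_i=W^u(\Omega_i)\setminus\Omega_i=A_i\cap V_{i-1}$$
is closed in $V_{i-1}$.

In this section and in Section 5, each $\Omega_i$ is $f$-invariant and consists of points of one index $\lambda_i$. Then $L_i$ projects to a closed submanifold $\widehat L_i\subset\widehat V_{i-1}$.

**Definition 3.1.** A compact $n$-dimensional submanifold $U\subset B_i$ with $A_i\subset\operatorname{int}U$ is a *collared neighborhood* of $A_i$ if $U\setminus A_i$ is diffeomorphic to $\partial U\times(-\infty,0]$. We do not require $f(U)\subset U$.

**Definition 3.2.** A collared neighborhood $U$ of $A_{i-1}$ is *straight* if

1. the product structure can be chosen so that $L_i\cap U=(L_i\cap\partial U)\times(-\infty,0]$;
2. for each $p\in\Omega_i$ the set $D_p=W^u_p\setminus\operatorname{int}U$ is a closed disk with $p$ in its interior.

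Both properties are preserved by $f^{\pm1}$. The main step is the following lemma, which plays the role of the unknotting of separatrices in [GGP].

**Lemma 3.1.** *Let $n\ge6$ and $\lambda_i\le n-3$. If $A_{i-1}$ has a collared neighborhood, then it has a straight one.*

Attaching handles along the disks $D_p$ to a straight neighborhood gives a collared neighborhood of $A_i$. We can therefore proceed by induction along the partition, as is done in low dimensions in [Pi] and [GLP2]. We treat the points of index at most $2$ using $f$, and the remaining points using $f^{-1}$. The two resulting submanifolds are separated by an $h$-cobordism with torsion $\tau(f)$. If it is a product, we obtain a function of the following kind on all of $M$.

**Definition 3.3.** Let $Y\subset M$ be a compact $n$-dimensional submanifold such that $\Omega_f\cap Y$ is invariant and lies in $\operatorname{int}Y$. A Morse function $\varphi$ on $Y$ is *adapted* to $f$ if its critical set is $\Omega_f\cap Y$ and, for every $p$ in this set,

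(a) $\varphi<\varphi(p)$ on $(W^u_p\setminus p)\cap Y$, and $\varphi>\varphi(p)$ on $(W^s_p\setminus p)\cap Y$;

(b) $\varphi(f(x))<\varphi(x)$ for all $x\ne p$ sufficiently close to $p$.

Every energy function is adapted. In Section 4 we show that an adapted function on $M$ is an energy function for all high iterates.

## 4. The torsion of a Morse–Smale diffeomorphism

### 4.1. Basic definitions

Put $\Lambda=\mathbb Z[\pi_1M]$. For $Y'\subset Y\subset M$, let $C(Y,Y')$ be the singular chain complex of the preimages of this pair in the universal cover of $M$.

A *simple structure* on a free $\Lambda$-complex $C$ is a homotopy equivalence from a finite based free complex to $C$. Two such equivalences are identified if they differ by an equivalence with zero Whitehead torsion. We use the usual sum rule (see [Mi2]). Simple structures on the successive quotients of a finite filtration determine a simple structure on the whole complex, compatibly with grouping the steps. A filtered map that is a homotopy equivalence on each quotient has torsion equal to the sum of the torsions on the quotients.

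Fix an admissible partition, not necessarily invariant. The set $B_i\setminus B_{i-1}$ is a disjoint union of the contractible submanifolds $W^s_p$, $p\in\Omega_i$, each closed in $B_i$. By the Thom isomorphism, the homology of $C(B_i,B_{i-1})$ is free, with one generator of degree $\lambda_p$ for each $p\in\Omega_i$. This generator is a lift of a small disk transverse to $W^s_p$, and it is unique up to multiplication by $\pm\pi_1M$.

A free complex bounded below with free homology is homotopy equivalent to its homology, canonically up to homotopy. Hence $C(B_i,B_{i-1})$ has a preferred simple structure. The sum rule gives a simple structure on $C(M)$, which we call *dynamical*.

**Definition 4.1.** The *torsion* $\tau(f)\in\mathrm{Wh}(\pi_1M)$ is the torsion of the identity map from $C(M)$ with the dynamical structure to $C(M)$ with the structure given by a smooth triangulation.

**Proposition 4.1.** *The torsion does not depend on the partition, and $\tau(f^k)=\tau(f)$ for $k\geq1$.*

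**Proof.** Split one set $\Omega_i$ into two consecutive parts, and let $B_{i-1}\subset B'\subset B_i$ be the new term of the filtration. The homology sequence of $(B_i,B',B_{i-1})$ is short exact and respects the preferred bases. So refinement does not change the dynamical structure.

Every admissible partition refines to an admissible linear order of $\Omega_f$. Any two such orders are connected, through admissible orders, by transpositions of adjacent points. Two admissible orders that differ by one such transposition refine a common admissible partition. This proves the first assertion. The second follows because $f$ and $f^k$ have the same periodic points and invariant manifolds. $\diamond$

**Remark 4.1.** A topological conjugacy preserves the sets $B_i$ and the preferred generators, and homeomorphisms have zero torsion [Ch]. Hence a conjugacy carries $\tau(f)$ to the torsion of the conjugate diffeomorphism.

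### 4.2. Properties of adapted functions

**Proposition 4.2.** *Let $\varphi:M\to\mathbb R$ be a continuous function satisfying (a) at every periodic point, and let $a<a'$. Suppose that*

1. *$M_-=\{\varphi\le a\}$ and $M_+=\{\varphi\ge a'\}$ are non-empty smooth submanifolds with boundaries $\varphi^{-1}(a)$ and $\varphi^{-1}(a')$;*
2. *$\varphi$ is a Morse function on $M_-\sqcup M_+$ whose critical set is $\Omega_f$ and misses the boundary;*
3. *$H=\{a\le\varphi\le a'\}$ is an $h$-cobordism.*

*Then $\tau(f)$ is the image of $\tau(H,\partial M_-)$ in $\mathrm{Wh}(\pi_1M)$.*

**Proof.** Let $c_1<\dots<c_r$ be the critical values and put $\Omega_i=\Omega_f\cap\varphi^{-1}(c_i)$. By (a) this partition is admissible. Choose $b_i\in(c_i,c_{i+1})$ for $i<r$, with $b_s=a$ for the appropriate $s$. Put $M_i=\{\varphi\le b_i\}$, $M_0=\emptyset$ and $M_r=M$. By (a),
$$M_i\subset B_i,\qquad \{\varphi<c_i\}\subset B_{i-1}.$$

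The manifold $M_i$ is obtained by attaching one handle for each $p\in\Omega_i$ to $M_{i-1}$, or to $M_s\cup H$ when $i=s+1$. The Hessian at $p$ is non-degenerate, non-negative on $T_pW^s_p$ and non-positive on $T_pW^u_p$. Its index is therefore $\lambda_p$, and the descending disk of $p$ is transverse to $W^s_p$ at $p$. The rest of this disk lies in $\{\varphi<c_i\}\subset B_{i-1}$.

It follows that $C(M_i,M_{i-1})\to C(B_i,B_{i-1})$ is a homotopy equivalence taking the cores of the handles to the preferred generators. For $i\ne s+1$ the cores define the smooth simple structure of $(M_i,M_{i-1})$. For $i=s+1$ the two structures differ by $\tau(H,\partial M_-)$. The sum rule completes the proof. $\diamond$

**Proposition 4.3.** *A function $\varphi:M\to\mathbb R$ adapted to $f$ is an energy function for $f^k$ for all sufficiently large $k$.*

**Proof.** By (b) and continuity, $\varphi$ is constant on periodic orbits. So the admissible partition by critical values $c_1<\dots<c_r$ is invariant.

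Suppose that there are $k_m\to\infty$ and $x_m\notin\Omega_f$ such that $\varphi(y_m)\ge\varphi(x_m)$, where $y_m=f^{k_m}(x_m)$. We may assume that $x_m\to x$ and $y_m\to y$. Let $x\in W^s(\Omega_i)$. Uniform attraction in $B_i$ gives $y\in A_i$. By (a) we have $\varphi(y)\le c_i\le\varphi(x)$. Both inequalities must be equalities, so $x,y\in\Omega_i$.

Choose a compact neighborhood $U$ of $\Omega_i$ that contains no other periodic points and such that the inequality in (b) holds on $U\setminus\Omega_i$. For large $m$ the orbit segment from $x_m$ to $y_m$ starts in $U$, and by (b) it cannot remain there. Let $z_m$ be its first point outside $U$, and let $z$ be a limit point of the $z_m$.

The exit times tend to infinity, so $f^{-l}(z)\in U$ for all $l\ge1$. Also $z\notin\operatorname{int}U$. Thus $z\in W^u(\Omega_i)\setminus\Omega_i\subset B_{i-1}$. The forward iterates of a compact neighborhood of $z$ in $B_{i-1}$ remain in a compact subset of $B_{i-1}$. This subset contains infinitely many of the $y_m$, which contradicts $y\in\Omega_i$. $\diamond$

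## 5. Straightening of separatrices

In this section $n\ge6$.

### 5.1. Auxiliary results on $h$-cobordisms and ends

An $h$-cobordism on a manifold with boundary is always assumed to be a product over the boundary. All diffeomorphisms below respect this product structure.

**Statement 5.1** ([Mi2], [St]). *Let $X_0$ be a compact connected manifold of dimension at least five.*

1. *An $h$-cobordism on $X_0$ is a product if and only if its torsion is zero. Every element of $\mathrm{Wh}(\pi_1X_0)$ is the torsion of an $h$-cobordism on $X_0$.*
2. *An $h$-cobordism $Z$ from $X_0$ to $X_1$ has an inverse $Z'$. That is, $Z\cup Z'\cong X_0\times[0,1]$ and $Z'\cup Z\cong X_1\times[0,1]$, relative to both ends.*

*Consequently $Z$ embeds in $X_0\times[0,1)$, and $(X_0\times(-\infty,0])\cup Z\cong X_1\times(-\infty,0]$.*

The last diffeomorphism comes from regrouping an infinite chain of copies of $Z$ and $Z'$.

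The next statement is the relative form of Siebenmann's collar theorem. Its hypotheses imply that the end is tame and that its finiteness obstruction vanishes.

**Statement 5.2** ([Si1, Chapter X]). *Let $X$ be an $n$-manifold, $n\geq 6$, whose boundary is given as the product of a closed, possibly empty, manifold with $\mathbb R$. Let $e$ be an isolated end of $X$. Suppose that $e$ has a cofinal sequence of connected closed submanifold neighborhoods $Y_1\supset Y_2\supset\cdots$ such that*

1. *each $Y_j$ has the homotopy type of a finite complex;*
2. *the inverse sequence $\pi_1Y_j$ is pro-isomorphic to a constant one.*

*Then $e$ has a closed neighborhood $X_0\times(-\infty,0]$, with $X_0$ compact, whose product structure agrees on the boundary with the given one.*

**Proposition 5.1.** *If $U$ is a collared neighborhood of $A_i$, then the inclusion $U\setminus A_i\to V_i$ is a homotopy equivalence. If $U'$ is another collared neighborhood and $U\subset\operatorname{int}U'$, then $U'\setminus\operatorname{int}U$ is an $h$-cobordism.*

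**Proof.** The sets obtained by shortening the collar of $U$ form a neighborhood basis of $A_i$, and the same holds for $U'$. Choose such shortenings with $U_1\subset U_1'\subset U\subset U'$. After $A_i$ is removed, the inclusions $U_1\subset U$ and $U'_1\subset U'$ are homotopy equivalences. Hence so are all three consecutive inclusions.

The cobordism $U'\setminus\operatorname{int}U$ is a deformation retract of $U'\setminus A_i$. Both of its boundary inclusions are therefore homotopy equivalences.

For large $m$, the collared neighborhoods $f^{-jm}(U)$, $j\ge0$, increase and exhaust $B_i$. Passing to the union gives the first assertion. $\diamond$

### 5.2. Proof of Lemma 3.1

The argument follows the treatment of manifold pairs in [Si1]; the orbit space provides the control at infinity. Write $A,V,L$ for $A_{i-1},V_{i-1},L_i$, and put $d=n-\lambda_i\ge3$. If $\lambda_i=0$ there is nothing to prove. Otherwise, let $F\times(-\infty,0]$ be the collar of a given collared neighborhood of $A$.

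**Step 1.** *A tube around the separatrices.*

Polar coordinates in the unstable manifolds give $L=\Sigma\times\mathbb R$, where $\Sigma$ is a finite union of spheres of dimension $\lambda_i-1$. We choose the coordinate $t\in\mathbb R$ so that it tends to $+\infty$ at $\Omega_i$.

Take a closed tubular neighborhood of $\widehat L_i$ in the closed manifold $\widehat V_{i-1}$. Its preimage $N$ is a tubular neighborhood of $L$ that is closed in $V$. The normal bundle of $L$ extends over the contractible unstable manifolds, so
$$N=\Sigma\times\mathbb R\times\mathbb B^d .$$

There is a smooth function $u_0:V\to\mathbb R$ with $u_0\circ f=u_0-1$. It is proper, and it tends to $-\infty$ at $A$ and to $+\infty$ at $R_{i-1}$. On a slightly larger invariant tube, $u_0$ and $t$ tend to $\pm\infty$ together. A cut-off function therefore gives a proper function $u$ with the same limits and with $u=t$ on $N$.

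Put $X=V\setminus\operatorname{int}N$. Its boundary is $\Sigma\times\mathbb S^{d-1}\times\mathbb R$.

**Step 2.** *The ends of $X$ at $A$ satisfy the hypotheses of Statement 5.2.*

Fix a component $F_0$ of $F$, and choose regular values $t_j\to-\infty$ of $u$, all sufficiently negative. Let $P_j$ be the component of $\{u\le t_j\}$ that contains $F_0\times(-\infty,-T]$ for large $T$. It deformation retracts along the collar to a compact manifold. The sets $P_j$ are interleaved with shortenings of the collar of $F_0$, so the sequence $\pi_1P_j$ is pro-isomorphic to the constant sequence $\pi_1F_0$.

We have $P_j\cap N=\Sigma_0\times(-\infty,t_j]\times\mathbb B^d$, where $\Sigma_0$ is a union of components of $\Sigma$. Put $Y_j=P_j\setminus\operatorname{int}N$. This is a deformation retract of $P_j\setminus L$. Since $d\ge3$, general position shows that $Y_j$ is connected and that $\pi_1Y_j\to\pi_1P_j$ is an isomorphism. Thus the $Y_j$ define an isolated end of $X$ satisfying condition 2.

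Consider the chain complexes of the universal covers:
$$0\to C_*(\widetilde Y_j)\to C_*(\widetilde P_j)\to C_*(\widetilde P_j,\widetilde Y_j)\to0 .$$
The middle term is homotopy equivalent to a finite free complex. So is the last term, which by excision comes from the compact pair $(\Sigma_0\times\mathbb B^d,\Sigma_0\times\mathbb S^{d-1})$. Hence the same is true of the first term. The group $\pi_1Y_j$ is finitely presented, so Wall's theorem [Wa] shows that $Y_j$ has the homotopy type of a finite complex. This is condition 1.

**Step 3.** *Construction of the neighborhood.*

Apply Statement 5.2 to the end associated with each component of $F$. After shortening the resulting collars, we may assume that they are disjoint and that their union meets $\partial X$ in $\Sigma\times\mathbb S^{d-1}\times(-\infty,t_*]$, with its given product structure.

Add $\Sigma\times(-\infty,t_*]\times\mathbb B^d$ and $A$ to this union, and smooth along $\partial N$. The result is a collared neighborhood $U$ of $A$ in which $L$ is a product. Moreover,
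$$W^u(\Omega_i)\setminus\operatorname{int}U=\Omega_i\cup(\Sigma\times[t_*,\infty))$$
is a union of disks. So $U$ is straight. $\diamond$

### 5.3. Passing through a periodic orbit

**Proposition 5.2.** *Let $\lambda_i\le n-3$, and let $U_0$ be a collared neighborhood of $A_{i-1}$. Then there is a straight neighborhood $U$ such that $U_0\subset\operatorname{int}U$ and $U\setminus\operatorname{int}U_0\cong\partial U_0\times[0,1]$.*

**Proof.** Take a straight neighborhood from Lemma 3.1 and apply a high power of $f^{-1}$. This gives a straight neighborhood $U_1$ with $U_0\subset\operatorname{int}U_1$. By Proposition 5.1, $H_0=U_1\setminus\operatorname{int}U_0$ is an $h$-cobordism. We cancel its torsion away from $L_i$, working on each component separately.

Let $T$ be a closed tubular neighborhood of $L_i\cap\partial U_1$ in $\partial U_1$, and put $X_0=\partial U_1\setminus\operatorname{int}T$. Since the codimension is at least three,
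$$\pi_1X_0\cong\pi_1\partial U_1\cong\pi_1H_0 .$$
Choose an $h$-cobordism $Z$ on $X_0$ with torsion $-\tau(H_0,\partial U_0)$.

Take an exterior collar $\partial U_1\times[0,1)\subset V_{i-1}$ in which $L_i$ is a product. Embed $Z$ in $X_0\times[0,1)$ with side boundary $\partial X_0\times[0,\frac12]$, and put
$$U=U_1\cup Z\cup\left(T\times[0,\tfrac12]\right).$$
Then $U\setminus\operatorname{int}U_0$ is an $h$-cobordism with zero torsion, hence a product. By the last assertion of Statement 5.1, $U\setminus A_{i-1}$ is a collar whose product structure over $T$ is the original one. Thus $U$ is straight. $\diamond$

**Proposition 5.3.** *Let $U$ be a straight neighborhood of $A_{i-1}$. Then $A_i$ has a collared neighborhood $U^+$ with $U\subset\operatorname{int}U^+$ such that $E=U^+\setminus\operatorname{int}U$ carries an adapted function $g$. This function has a single critical value, attains its minimum exactly on $\partial U$ if $U\neq\emptyset$ and $\lambda_i>0$, and has $\partial U$ and $\partial U^+$ as its lower and upper regular boundary levels.*

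**Proof.** Near each $p\in\Omega_i$ choose coordinates $(x,y)\in\mathbb R^{\lambda_i}\times\mathbb R^{n-\lambda_i}$ in which the local unstable and stable manifolds are $\{y=0\}$ and $\{x=0\}$. Choose them so that along each orbit $df$ strictly expands $|x|$ and strictly contracts $|y|$. By Taylor's formula, $\psi=|y|^2-|x|^2$ satisfies (b).

Extend the germs of these coordinates to disjoint tubes $\{|x|\le1+\varepsilon,\ |y|\le\varepsilon\}\subset B_i$ around the disks $D_p=\{|x|\le1,\ y=0\}$. The sets $W^u(\Omega_i)$ and $W^s(\Omega_i)$ are closed in $B_i\setminus A_{i-1}$ and meet only at $\Omega_i$, and $\partial U$ is transverse to $W^u(\Omega_i)$. So for thin tubes we can arrange that, in each tube,
$$W^u(\Omega_i)=\{y=0\},\qquad W^s(\Omega_i)=\{x=0\},\qquad U=\{\psi\le-1\}.$$
Extend $\psi$ to a function $h$ on a neighborhood of $U$ and the tubes, such that $U=\{h\le-1\}$ and $-1$ is a regular value.

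Fix $K>\varepsilon^{-2}$ and a small $\delta>0$. Let $\mu:[0,\infty)\to[0,1)$ be a smooth function that equals $1-\delta$ near $0$, vanishes on $[1,\infty)$, and satisfies $-1<\mu'\le0$. Put
$$g=h-\mu(|x|^2+K|y|^2)$$
in the tubes, and $g=h$ elsewhere. Then $\{g\le-1\}=U$. In the tubes, $g$ has negative derivative with respect to $|x|^2$ and positive derivative with respect to $|y|^2$, and it equals $\psi-1+\delta$ near $\Omega_i$.

For small $\delta$, the set $U^+=\{g\le-1+2\delta\}$ is a compact submanifold of $B_i$ containing $A_i$ in its interior. Outside the tubes it is a slight thickening of $U$. Hence $g|_E$ is adapted, has the single critical value $-1+\delta$, and has the required boundary levels.

It remains to show that $U^+$ is collared. By a partition of unity, choose a vector field on $U^+\setminus A_{i-1}$ that

- is the unit field of the straight collar on $U\setminus A_{i-1}$, directed towards $A_{i-1}$;
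- strictly decreases $g$ on $E\setminus\Omega_i$;
- is tangent to $W^u(\Omega_i)$ and equals $(x,-y)$ near $\Omega_i$.

Its trajectories are defined for all positive times. Those issuing from $\Omega_i$ fill exactly $L_i$. Every point outside $W^u(\Omega_i)$ reaches $\partial U^+$ in finite negative time. The flow therefore identifies $U^+\setminus A_i$ with $\partial U^+\times[0,\infty)$. $\diamond$

**Corollary 5.1.** *If $\lambda_1,\dots,\lambda_s\le n-3$, then $A_s$ has a collared neighborhood $M_s$ carrying an adapted function. The boundary $\partial M_s$ is its maximal level and is regular. The function is constant on each $\Omega_i$, $i\le s$, and these values increase with $i$.*

**Proof.** Start with $M_0=\emptyset$. Given $M_{i-1}$, take $U$ from Proposition 5.2 and put $M_i=U^+$.

Extend the function from $M_{i-1}$ over the product $U\setminus\operatorname{int}M_{i-1}$, increasing and without critical points. Continue it over $E$ by an increasing affine function of $g$, chosen so that the new critical value exceeds all earlier ones. Smooth the result near the two regular levels where the pieces meet [Mi1, §3].

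Condition (b) is unchanged. Condition (a) persists at the old critical points, because their unstable manifolds lie in $M_{i-1}$ and the new values exceed the old critical values. It holds at $\Omega_i$ because the values on $U$ are below the new critical value and $U\subset B_{i-1}$ misses $W^s(\Omega_i)$. $\diamond$

## 6. Proof of Theorem 1

The implication iii) $\Rightarrow$ ii) is clear. Suppose that $f^k$ has an energy function. Apply Proposition 4.2 to $f^k$, with $[a,a']$ an interval of regular values between the minimum and the maximum. Then $H$ is a product, so $\tau(f)=\tau(f^k)=0$. It remains to prove i) $\Rightarrow$ iii).

**Step 1.** *The two halves of the manifold.*

Take an admissible partition into orbits with non-decreasing indices. If $f$ is gradient-like, take the partition by index instead. Let $s$ be the last number with $\lambda_s\le2$.

Since $2\le n-3$, Corollary 5.1 gives a collared neighborhood $M_-$ of $A_s$ with a function $\varphi_-$ adapted to $f$. For $f^{-1}$, the sets $\Omega_r,\dots,\Omega_{s+1}$ have indices at most $n-3$. The same corollary gives a collared neighborhood $M_+\subset M\setminus A_s$ of $R_s$ with a function $\varphi_+$ adapted to $f^{-1}$. Then $-\varphi_+$ is adapted to $f$.

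Replacing $(M_-,\varphi_-)$ by $(f^m(M_-),\varphi_-\circ f^{-m})$ for large $m$, we may assume that $M_-\cap M_+=\emptyset$. Put
$$H=M\setminus(\operatorname{int}M_-\cup\operatorname{int}M_+).$$

**Step 2.** *The cobordism $H$ is a product.*

The manifold $V_s$ is the union of $H$ and two collars, so $H$ is a deformation retract of $V_s$. Proposition 5.1, applied to $f$ and to $f^{-1}$, shows that $\partial M_-$ and $\partial M_+$ include into $V_s$ by homotopy equivalences. Hence $H$ is an $h$-cobordism.

The manifold $M$ is obtained from $H$ by attaching handles of index at least $n-2$ on one side and at least $3$ on the other. So $H$ is connected and $\pi_1H\cong\pi_1M$.

Put $\varphi=\varphi_-$ on $M_-$ and $\varphi=c-\varphi_+$ on $M_+$, with $c$ large. Extend $\varphi$ continuously over $\operatorname{int}H$ with values strictly between the two boundary values. Since $A_s\subset M_-$ and $R_s\subset M_+$, condition (a) holds on all of $M$. By Proposition 4.2, $\tau(H,\partial M_-)$ corresponds to $\tau(f)=0$. By Statement 5.1, $H$ is a product.

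**Step 3.** *The energy function.*

Using the product structure, choose the extension of $\varphi$ over $H$ to be smooth and without critical points. Then $\varphi$ is adapted to $f$ on $M$, and Proposition 4.3 gives iii). In the gradient-like case, composing $\varphi$ with an increasing diffeomorphism of $\mathbb R$ gives $\varphi(p)=\lambda_p$. $\diamond$

## 7. Diffeomorphisms without an energy function

Both constructions glue the basin of an attractor to the basin of a repeller by a diffeomorphism of their orbit spaces. This way of building Morse–Smale diffeomorphisms is standard; see [BGMP], [GMP].

### 7.1. Proof of Theorem 2

We use a periodic chain of $h$-cobordisms, a device familiar from [St] and [Si2].

Let $\sigma\in\mathrm{Wh}(\pi_1M)$. Take a self-indexing Morse function on $M$ and put $F$ equal to its level $5/2$. Then $F$ is connected and $\pi_1F\cong\pi_1M$. Let $Z$ be an $h$-cobordism from $F$ to a manifold $F'$ with torsion $\sigma$, and let $Z'$ be its inverse. Replacing a collar of $F$ by $Z\cup Z'$, we obtain
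$$M=M_-\cup Z\cup M_+,\qquad \partial M_-=F,\quad\partial M_+=F' .$$

Choose a Morse function $\varphi$ on $M_-\sqcup M_+$ for which $F$ is the top level of $M_-$ and $F'$ is the bottom level of $M_+$, both regular, with $\varphi(F)<\varphi(F')$. Choose descending gradient fields on $M_\pm$ satisfying the Morse–Smale transversality condition. Form the open manifolds
$$Y_-=M_-\cup(F\times[0,\infty)),\qquad Y_+=M_+\cup(F'\times(-\infty,0]),$$
and extend the fields by $-\partial/\partial t$. Let $f_\pm$ be their time-one maps.

Let $A$ be the union of the unstable manifolds in $Y_-$, and let $R$ be the union of the stable manifolds in $Y_+$. The flows identify $Y_-\setminus A$ with $F\times\mathbb R$ and $Y_+\setminus R$ with $F'\times\mathbb R$. In these coordinates $f_\pm$ are the shifts $t\mapsto t-1$.

The chain $\cdots\cup Z\cup Z'\cup Z\cup Z'\cup\cdots$ has a shift by one period. Grouping its terms in the two possible ways identifies it equivariantly with $F\times\mathbb R$ and with $F'\times\mathbb R$. This gives an equivariant diffeomorphism $\Phi:F\times\mathbb R\to F'\times\mathbb R$ such that the region between $F\times0$ and $\Phi^{-1}(F'\times0)$ is $Z$. Consequently $Y_-\cup_\Phi Y_+\cong M$, and $f_\pm$ define a diffeomorphism $f$ of $M$. Its non-wandering set consists of the zeros of the two fields.

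Transversality can fail only between stable manifolds from $Y_-$ and unstable manifolds from $Y_+$. Their projections to the orbit spaces $F\times\mathbb S^1$ and $F'\times\mathbb S^1$ are immersed submanifolds. By Sard's theorem, a small isotopy of the induced diffeomorphism $F\times\mathbb S^1\to F'\times\mathbb S^1$ makes them transverse. Lift this isotopy to an isotopy of $\Phi$. It changes neither $M$ nor the cobordism $Z$ up to diffeomorphism, and it makes $f$ Morse–Smale.

A continuous extension of $\varphi$ over $Z$ with intermediate values satisfies (a). Proposition 4.2 gives $\tau(f)=\sigma$. $\diamond$

Corollary 1 follows from Theorems 1 and 2.

### 7.2. Proof of Theorem 3

Let $a(x)=x/2$, and identify $(\mathbb R^n\setminus0)/a$ with $Q=\mathbb S^{n-1}\times\mathbb S^1$. Put $S_0=\mathbb S^{n-1}\times\{pt\}$.

Let $g$ be a diffeomorphism of $Q$ acting trivially on $\pi_1Q$, and let $G$ be a lift of $g$ to $\mathbb R^n\setminus0$. Glue the chart $\mathbb R^n$ to the chart $(\mathbb R^n\cup\infty)\setminus0$ by $G$. This gives a closed manifold $M_g$ with a source–sink diffeomorphism $f_g$ equal to $a$ in both charts.

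Let $g_k$ be the map induced by $G$ on the $k$-fold cover $(\mathbb R^n\setminus0)/a^k$. We identify this cover with $Q$ again.

**Step 1.** *If $f_g^k$ has an energy function $\varphi$, then $g_k(S_0)$ is isotopic to $S_0$.*

The levels of $\varphi$ strictly between its minimum and maximum form a smooth family of closed hypersurfaces. Each meets an orbit of $f_g^k$ at most once. Their projections therefore form an isotopy of embedded hypersurfaces in the orbit space of $f_g^k$.

The minimum at the sink is non-degenerate, so the levels near it are graphs over the unit sphere in the radial direction of the first chart. Their projections are isotopic to $S_0$ in that chart. The same holds for the levels near the source in the second chart. The transition map between the two descriptions of the orbit space is $g_k$, which proves the claim.

**Step 2.** *For $n\ge6$, the subgroup $\mathcal H\subset\pi_0\mathrm{Diff}(Q)$ preserving the isotopy class of $S_0$ is finite.*

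The groups $\pi_0\mathrm{Diff}(\mathbb S^{n-1})$ and $\pi_0\mathrm{Diff}_\partial(\mathbb B^n)$ are finite [Ce], [KM]. By isotopy extension, every class in $\mathcal H$ has a representative preserving $S_0$. Hence the classes with a representative equal to the identity near $S_0$ have finite index in $\mathcal H$. These classes come from $\pi_0\mathrm{Diff}_\partial(\mathbb S^{n-1}\times[0,1])$. This group is finite, by the exact sequence
$$\pi_1O(n)\to\pi_0\mathrm{Diff}_\partial(\mathbb S^{n-1}\times[0,1])\to\pi_0\mathrm{Diff}_\partial(\mathbb B^n).$$

**Step 3.** *For $n\ge6$ and odd $k$, there is $g$ with $[g_k]\notin\mathcal H$.*

By Hatcher–Wagoner [HW] and Hsiang–Sharpe [HS], the group $\pi_0\mathrm{Diff}_\partial(\mathbb S^1\times\mathbb B^{n-1})$ contains an infinite direct sum $\mathcal T$ of copies of $\mathbb Z_2$ for $n\ge6$. See also the introduction of [BRW].

Embed $\mathbb S^1\times\mathbb B^{n-1}$ in $Q$ so that its core winds $k$ times around $\mathbb S^1$. Its preimage in the $k$-fold cover consists of $k$ solid tori, each with a core winding once. Let
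$$\iota:\pi_0\mathrm{Diff}_\partial(\mathbb S^1\times\mathbb B^{n-1})\to\pi_0\mathrm{Diff}(Q)$$
be extension by the identity from one of these tori.

Homotopic circles in $Q$ are isotopic, so the closure $P$ of the complement of that torus is also a tubular neighborhood of a circle. By isotopy extension, $\ker\iota$ is a quotient of $\pi_1\mathrm{Emb}(P,Q)$. General position gives
$$\pi_1\mathrm{Emb}(\mathbb S^1,Q)\cong\pi_1\mathrm{Map}(\mathbb S^1,Q)\cong\mathbb Z,$$
and the normal framings contribute only the finite group $\pi_1\mathrm{Map}(\mathbb S^1,O(n-1))$. Thus $\ker\iota$ is virtually cyclic and meets $\mathcal T$ in a finite group. By Step 2 there is $\gamma\in\mathcal T$ with $\iota(\gamma)\notin\mathcal H$.

Let $g$ be a representative of $\gamma$ placed in the original solid torus and extended by the identity. The deck transformations permute the $k$ lifted tori and are isotopic to the identity. Since $k$ is odd,
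$$[g_k]=\iota(\gamma)^k=\iota(\gamma)\notin\mathcal H .$$

**Step 4.** *For $n\ge6$ the manifold can be made the standard sphere.*

Let $E\subset M_g$ be the complement of the open unit ball of the first chart. By Proposition 5.1, $E$ is the union of a ball around the source and a simply connected $h$-cobordism. So there is a diffeomorphism $j:\mathbb B^n\to E$.

Regard $E$ as a subset of the second chart and put $h=G^{-1}\circ j|_{\mathbb S^{n-1}}$. Replace $g$ by $g\circ(h\times\mathrm{id})$. The new manifold is two balls glued by the identity, so it is $S^n$. The hypersurface $g_k(S_0)$ is unchanged. By Steps 1 and 3, $f_g^k$ has no energy function. Neither has $f_g$, because an energy function for $f_g$ is also one for $f_g^k$.

**Step 5.** *The case $n=4$.*

Budney and Gabai [BG] constructed diffeomorphisms $g$ of $\mathbb S^3\times\mathbb S^1$, homotopic to the identity, for which $g(S_0)$ is not isotopic to $S_0$. Each is supported in an embedded copy of $(\mathbb S^2\times\mathbb B^2)\,\natural\,(\mathbb S^2\times\mathbb B^2)$. By Step 1, $f_g$ has no energy function.

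This supporting manifold is compact and simply connected. So we may take $G$ to be a locally finite product of diffeomorphisms with disjoint compact supports. Split the product as $G=G'G''$, where $G''$ is the identity near $0$ and $G'$ is the identity near $\infty$. Then $G''$ extends to a diffeomorphism of the first chart and $G'$ to a diffeomorphism of the second. Hence $M_g$ is diffeomorphic to $S^4$. $\diamond$
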